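\documentclass[twoside,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\O{\mathcal O}
\def\p{\mathfrak p}
\def\red{/\!\!/}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Symmetric matrices and stably free modules over threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only classical tools, of Fasel's theorem that stably free modules are free on a smooth affine threefold over an algebraically closed field of characteristic not $2$.
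\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an affine algebra of dimension $d$ over an algebraically closed field. A stably free $R$-module is free if its rank is $>d$ (Bass, \cite{Bass}) or equal to $d$ (Suslin, \cite{Suslin}), and it may fail to be free if its rank is $d-2$ (Mohan Kumar, \cite{MK}). The first general result in rank $d-1$ was obtained by Fasel, for smooth threefolds in characteristic different from $2$ and $3$ (\cite{Fasel}). Characteristic $3$ was then covered in \cite{FRS}. The purpose of this note is to give a simpler proof of the resulting statement (Theorem \ref{main}):

\begin{thm*}
Let $k$ be an algebraically closed field with $\mathrm{char}(k)\neq 2$, and let $R$ be a smooth affine $k$-algebra of dimension $3$. Then all stably free $R$-modules are free.
\end{thm*}

The proofs in \cite{Fasel} and \cite{FRS} translate the problem into one about the elementary symplectic Witt group, by means of the Vaserstein symbol and the stability theorem of Rao and van der Kallen (\cite{RvdK}). They study this group using higher Grothendieck-Witt theory, the Gersten-Grothendieck-Witt and Bloch-Ogus spectral sequences, and the Milnor conjecture. The proof of Asok and Fasel (\cite{AF}) uses obstruction theory in the $\mathbb A^1$-homotopy category. We need none of this, nor any group law on unimodular rows. Apart from textbook material, our inputs are Merkurjev's theorem on quaternion algebras, the vanishing of $H^3_{et}$ of an affine surface, and Lindel's theorem.

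The idea is to write a unimodular row $(a,b,c)$, up to elementary operations, as $(\det M,\det N,c)$, where $M$ is a \emph{symmetric} matrix and $N$ is obtained by deleting its last row and column. In Section \ref{reduction}, we observe that the module defined by such a row is a symplectic reduction of a hyperbolic module. In Section \ref{hyperbolic}, we show that over $R$ such reductions are again hyperbolic; the critical case follows from the same observation for $3\times 3$ matrices. The matrix $M$ is constructed in Section \ref{surface}, as a bordered Gram matrix of a quadratic form on the surface $c=0$. The theorem is deduced in Section \ref{conclusion}.

Several ingredients have a history. The division of the problem into a stable part and a symplectic cancellation is that of Syed (\cite{Syed20}, \cite{Syed24}); see also \cite{Li}. The statement of Proposition \ref{transitive}, including the exponent $12$ in its proof, is due to Syed, who obtains it by $\mathbb A^1$-homotopy theory in \cite{Syed24}. Our matrix proof is modelled on Suslin's proof of his $n!$-theorem (\cite{Suslinfact}). The use of \'etale vanishing together with the norm residue theorem comes from \cite{Fasel} and \cite[\S 6]{FRS}. The link between Brauer classes, double covers of curves and symmetric matrices is familiar from conic bundles (\cite{AM}), and lattices are glued as in the proof of purity in dimension $2$ (\cite{CTS}). We have not found Proposition \ref{key}, Lemma \ref{cube} or Proposition \ref{matrix} in the literature.

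\subsection{Notations and conventions}
Rings are commutative and modules are finitely generated. The field $k$ is algebraically closed of characteristic $\neq 2$, and smooth $k$-algebras are equidimensional and of finite type. For a unimodular row $v$ of length $n$ over a ring $A$, we put $P(v)=A^n/Av$. Up to isomorphism, this module depends only on the orbit of $v$ under $GL_n(A)$. It is free if and only if $v$ is the first row of an invertible matrix. We shall use the following theorems.

\begin{enumerate}[(A)]
\item (Bass, \cite[Theorems 9.3 and 11.1]{Bass}) Let $A$ be noetherian of dimension $d$. Stably free modules of rank $>d$ are free. If $(a_1,\ldots,a_n)$ is unimodular and $n\geq d+2$, then some row $(a_1+t_1a_n,\ldots,a_{n-1}+t_{n-1}a_n)$ is unimodular.
\item (Bertini, in the form given by Swan, \cite[\S 1]{Swan}) Let $A$ be a smooth $k$-algebra of dimension $d$ and let $(a_1,\ldots,a_n)$ be unimodular. After adding to $a_1$ a suitable element of the ideal $(a_2,\ldots,a_n)$, the ring $A/(a_1)$ is zero or smooth of dimension $d-1$.
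\item (Lindel, \cite{Lindel}) If $A$ is a smooth $k$-algebra, every projective $A[T]$-module is extended from $A$.
\item (Artin, \cite[Chapter VI, Theorem 7.2]{Milne}) If $S$ is an affine surface over $k$, then $H^3_{et}(S,\Z/2)=0$.
\item (Merkurjev, \cite{Merkurjev}) If $K$ is a field of characteristic $\neq 2$, the group $H^2(K,\Z/2)$ is generated by the symbols $(f)\cup(g)$ with $f,g\in K^\times$.
\end{enumerate}


\section{Symplectic reduction}\label{reduction}

Let $A$ be a ring. We denote by $H^m$ the free symplectic $A$-module with basis $e_1,f_1,\ldots,e_m,f_m$, where $\la e_i,f_j\ra=\delta_{ij}$ and $\la e_i,e_j\ra=\la f_i,f_j\ra=0$. Its elements are written as rows, with the coordinates in this order.

An \emph{isotropic frame} in a symplectic module $V$ is a family $x_1,\ldots,x_n$ of pairwise orthogonal vectors forming a basis of a direct summand $\Lambda$. The \emph{reduction}
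$$V\red(x_1,\ldots,x_n):=\Lambda^\perp/\Lambda$$
is a symplectic module of rank $\rk V-2n$, whose formation commutes with base change. It can be computed one vector at a time and in any order: $x_2,\ldots,x_n$ give an isotropic frame of $V\red x_1$ with the same reduction.

\begin{lem}\label{exchange}
\begin{enumerate}[(i)]
\item If $x,y\in V$ and $\la x,y\ra=1$, then $V\red x\simeq V\red y$.
\item If some $2m-1$ coordinates of $u\in H^m$ generate the unit ideal, then $H^m\red u\simeq H^{m-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), both modules are isometric to $(Ax\oplus Ay)^\perp$. In (ii), we can find $w$ with $\la u,w\ra=1$ and with one coordinate equal to $1$. Then $\la w,\pm\epsilon\ra=1$ for some basis vector $\epsilon$, and (i) gives $H^m\red u\simeq H^m\red w\simeq H^m\red\epsilon\simeq H^{m-1}$.
\end{proof}

\begin{prop}\label{key}
Let $M$ be a symmetric matrix of size $n+1$ over $A$, with upper left $n\times n$ block $N$. Let $c\in A$ be such that $(\det M,\det N,c)$ is unimodular, and put
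$$r_i=\sum_j M_{ij}e_j+cf_i\in H^{n+1}\qquad (1\leq i\leq n+1).$$
Then $r_1,\ldots,r_n$ is an isotropic frame, and there is an isomorphism of modules
$$H^{n+1}\red(r_1,\ldots,r_n)\simeq P(\det M,\det N,c).$$
\end{prop}

\begin{proof}
We have $\la r_i,r_j\ra=c(M_{ij}-M_{ji})=0$. The ideal generated by the maximal minors of the matrix with rows $r_1,\ldots,r_n$ contains $c^n$, $\det N$ and (expanding along the last row of $M$) $\det M$. Hence these vectors form an isotropic frame. Its reduction $Q$ has rank $2$. The vectors
$$s_1=r_{n+1},\qquad s_2=e_{n+1},\qquad s_3=\sum_j(\adj M)_{n+1,j}f_j$$
are orthogonal to $r_1,\ldots,r_n$, and
$$v:=(\la s_2,s_3\ra,\la s_3,s_1\ra,\la s_1,s_2\ra)=(\det N,-\det M,-c).$$
Since $v$ is unimodular, locally two of the $s_i$ form a basis of $Q$. Thus the $s_i$ generate $Q$. Like any three vectors in a symplectic module of rank $2$, they satisfy $v_1s_1+v_2s_2+v_3s_3=0$. We get a surjection $P(v)\to Q$ of projective modules of rank $2$, which must be an isomorphism.
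\end{proof}

The case $n=1$ is the theorem of Swan and Towber (\cite{ST}):

\begin{cor}\label{square}
If $(t,y,z)$ is unimodular, then $(t^2,y,z)$ is the first row of a matrix in $SL_3(A)$.
\end{cor}

\begin{proof}
Take $M=\left(\begin{smallmatrix} y&t\\ t&0\end{smallmatrix}\right)$ and $c=z$. Then $P(-t^2,y,z)\simeq H^2\red(y,z,t,0)$, which is free by Lemma \ref{exchange}(ii).
\end{proof}


\section{Computation of $H^m\red u$}\label{hyperbolic}

\subsection{Homotopies of rows}
Two unimodular rows over $A$ are \emph{homotopic}, written $v\sim v'$, if they are equivalent for the relation generated by $w(0)\sim w(1)$, where $w(T)$ is unimodular over $A[T]$. Elementary operations, for instance cyclic permutations of three entries, do not change the homotopy class. Homotopic rows remain so after right multiplication by an invertible matrix, or after raising a given entry to a given power. We also use the following two facts.

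\begin{enumerate}[(H1)]
\item If $X$ and $X'$ are unimodular and homotopic modulo $f$, then $(f,X)\sim(f,X')$. Indeed, it suffices to lift the homotopies arbitrarily.
\item If $X,X'\in A^2$ satisfy $X\cdot X'=1$ and $\lambda\in A^\times$, then $X\sim\lambda X\sim X'$. Indeed, $(1,0)$, $(\lambda,0)$ and $(0,1)$ are in the same elementary orbit. Multiplying by the invertible matrix with rows $X$ and $(-x_2',x_1')$ gives $X\sim\lambda X\sim(-x_2',x_1')\sim X'$.
\end{enumerate}

The next lemma is a form of the additivity of first rows, due to Vaserstein and van der Kallen (compare \cite[Theorem 5.3]{vdk}). It has a direct proof.

\begin{lem}\label{gram}
If $\tau\in SL_3(A)$ has first row $(s,y,z)$, then the first row of $\tau^t\tau$ is homotopic to $(s^2,y,z)$.
\end{lem}

\begin{proof}
Write $(s,X)$ for the first row of $\tau^t$ and $(s',X')$ for the first row of $\tau^{-1}$. Then $ss'+X\cdot X'=1$, and $ss'\equiv 1$ modulo $(y,z)$. By (H1) and (H2), $(s,X)\sim(s,X')$. With $\lambda=s-s'$, the first row of $\tau^t\tau$ is therefore
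$$(s,X)\tau\sim(s,X')\tau=(1,0,0)+\lambda(s,y,z)=(1+\lambda s,\lambda y,\lambda z).$$
Since $\lambda$ is a unit modulo $1+\lambda s$, this is homotopic to $(1+\lambda s,y,z)$, again by (H1) and (H2). Finally $1+\lambda s\equiv s^2$ modulo $(y,z)$.
\end{proof}

\begin{lem}\label{cube}
Let $c\in A$, and let $\alpha$ be a symmetric $3\times3$ matrix with $\det\alpha\equiv1$ modulo $c$. Then $(\alpha_{11},c,\alpha_{12},\alpha_{13}^3)$ is homotopic to a row $u$ such that $H^2\red u$ is free.
\end{lem}

\begin{proof}
Write $\det\alpha+c\gamma=1$ and $\beta=\adj\alpha$. Apply Proposition \ref{key} to $M=\alpha$. As $(\det\alpha,c)$ is already unimodular, the module $H^3\red(r_1,r_2)$ is free. Put
$$w=-\gamma e_2+e_3+\sum_j\beta_{2j}f_j,\qquad x=r_1-\alpha_{13}w.$$
Then $\la r_1,w\ra=\la x,w\ra=\la x,f_3\ra=0$ and $\la r_2,w\ra=\la w,f_3\ra=1$. Lemma \ref{exchange}(i), applied first in $H^3\red r_1$ and then in $H^3\red x$, gives
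$$H^3\red(r_1,r_2)\simeq H^3\red(r_1,w)=H^3\red(x,w)\simeq H^3\red(x,f_3)\simeq H^2\red u,$$
where $u$ consists of the first four coordinates of $x$:
$$u=(\alpha_{11},\ c-\alpha_{13}\beta_{21},\ \alpha_{12}+\alpha_{13}\gamma,\ -\alpha_{13}\beta_{22}).$$
Since $\beta_{22}=\alpha_{11}\alpha_{33}-\alpha_{13}^2$, an elementary operation replaces the last entry by $\alpha_{13}^3$. To conclude, use the homotopy
$$(\alpha_{11},\ c-T\alpha_{13}\beta_{21},\ \alpha_{12}+T\alpha_{13}\gamma,\ \alpha_{13}^3).$$
This row is unimodular, because a prime ideal containing its entries would contain $c$ and the first row of $\alpha$, hence $\det\alpha$.
\end{proof}

\subsection{The case of a threefold}

\begin{prop}\label{transitive}
Let $R$ be a smooth $k$-algebra of dimension $3$, let $m\geq2$, and let $u\in H^m$ be unimodular. Then $H^m\red u$ is isometric to $H^{m-1}$.
\end{prop}

\begin{proof}
The case $m\geq3$ is classical. Write $u=u'+\lambda e_m+\mu f_m$ with $u'\in H^{m-1}$. By (A), there are $z\in H^{m-1}$ and $\nu\in R$ such that $(u'+\lambda z,\mu+\nu\lambda)$ is unimodular. Consider the isometry
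$$x'+pe_m+qf_m\longmapsto(x'+pz)+pe_m+(q+\nu p+\la x',z\ra)f_m.$$
Since $\la u',z\ra=\la u'+\lambda z,z\ra$, the coordinates of the image of $u$ other than that of $e_m$ generate the unit ideal. So Lemma \ref{exchange}(ii) applies.

Suppose now that $m=2$. It is enough to show that $H^2\red u$ is free. By (C), this property depends only on the homotopy class of $u=(x_1,x_2,x_3,x_4)$. Using (B) three times, we may assume that $R/(x_1,x_2,x_3)$ is a finite product of copies of $k$. In this ring $x_4$ is a twelfth power, so we may assume that $x_4=t^{12}$.

Put $c=x_2$. By Corollary \ref{square}, there is $\tau\in SL_3(R/(c))$ with first row $(t^2,x_1,x_3)$. Lift $\tau^t\tau$ to a symmetric matrix $\alpha$ over $R$. Modulo $c$, Lemma \ref{gram} gives
$$(\alpha_{11},\alpha_{12},\alpha_{13})\sim(t^4,x_1,x_3)\sim(x_1,x_3,t^4).$$
Cubing the last entries and using (H1), we obtain
$$(\alpha_{11},c,\alpha_{12},\alpha_{13}^3)\sim(x_1,x_2,x_3,t^{12})=u,$$
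and the result follows from Lemma \ref{cube}.
\end{proof}


\section{Symmetric matrices over a surface}\label{surface}

This section is devoted to the following result.

\begin{prop}\label{matrix}
Let $B$ be a smooth $k$-algebra of dimension $2$. Let $(a,b)$ be a unimodular row over $B$ such that $B/(b)$ is zero or smooth of dimension $1$. Then for some $n\geq1$ there is a symmetric matrix $M$ of size $n+1$ over $B$, with upper left $n\times n$ block $N$, such that $\det M=-a$ and $\det N=b$.
\end{prop}

Since an identity block can be added in the upper left corner, the connected components of $S=\Spec B$ can be treated separately. If $b$ is a unit, we take $M=\mathrm{diag}(b,-a/b)$. So we assume that $B$ is a domain, with fraction field $K$, and that the curve $C=\Spec B/(b)$ is not empty. In particular $ab\neq0$.

\subsection{A form with prescribed residues}
Below, $\p$ always denotes a prime of height one of $B$. We fix a uniformizer $\pi$ of $B_\p$, taking $\pi=b$ if $b\in\p$. The second residue homomorphism of Witt groups
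$$\partial_\p:W(K)\to W(k(\p))$$
is given by $\partial_\p\la v\ra=0$ and $\partial_\p\la\pi v\ra=\la\bar v\ra$ for $v\in B_\p^\times$ (\cite[Chapter VI]{Lam}). As $-1$ is a square, these groups are killed by $2$. By Tsen's theorem, forms of rank $\geq3$ over $k(\p)$ are isotropic. Hence an element of $W(k(\p))$ is determined by its rank modulo $2$ and its determinant.

\begin{lem}\label{residues}
There is a non-degenerate symmetric bilinear space $V$ over $K$ such that $\partial_\p V=0$ if $b\notin\p$, and $\partial_\p V=\la a\ra$ if $b\in\p$.
\end{lem}

\begin{proof}
Consider the Gysin sequence of the smooth pair $(S,C)$ (\cite[Chapter VI, \S 5]{Milne}):
$$H^2_{et}(S\setminus C,\Z/2)\longrightarrow H^1_{et}(C,\Z/2)\longrightarrow H^3_{et}(S,\Z/2).$$
The last group vanishes by (D), so the Kummer class of the unit $a$ of $C$ comes from the first group. Restricting to $K$, we get a class $\xi\in H^2(K,\Z/2)$ whose residue in $k(\p)^\times/k(\p)^{\times2}$ is $a$ if $b\in\p$, and is trivial otherwise. By (E), we can write $\xi=\sum(g_i)\cup(h_i)$. Let $V_0$ be the orthogonal sum of the forms $\la1,g_i,h_i,g_ih_i\ra$.

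Examining the parities of the valuations of $g$ and $h$, one sees that $\partial_\p\la1,g,h,gh\ra$ has even rank, and that its determinant is the tame symbol of $g$ and $h$ modulo squares. The latter is the residue of $(g)\cup(h)$. Thus $\partial_\p V_0$ is $\la1,a\ra$ if $b\in\p$, and $0$ otherwise. Take $V=V_0\perp\la b\ra$.
\end{proof}

\subsection{Lattices}
We write $(\ ,\ )$ for symmetric bilinear forms. A lattice is \emph{integral} if the form takes integral values on it, and \emph{self-dual} if moreover the induced form is non-singular. The next two lemmas are standard.

\begin{lem}\label{local}
Let $U$ be a non-degenerate symmetric bilinear space over $K$ with $\partial_\p U=0$. Any $w\in U$ with $(w,w)\in B_\p$ lies in a self-dual $B_\p$-lattice of $U$.
\end{lem}

\begin{proof}
Let $L$ be a maximal integral lattice containing $w$. Since $2$ is invertible, $L$ has an orthogonal basis. By maximality, $(x,x)$ has valuation $0$ or $1$ for each basis vector $x$. Write accordingly $L=L_0\perp L_1$. The form $\pi^{-1}(\ ,\ )$ on $L_1/\pi L_1$ represents $\partial_\p U=0$. It is also anisotropic, for if $x\in L_1$ lifted a non-zero isotropic vector, then $L+B_\p\pi^{-1}x$ would be a larger integral lattice. Hence $L_1=0$.
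\end{proof}

\begin{lem}\label{free}
Let $E$ be a projective $B$-module with trivial determinant. There is a projective module $E'$, carrying a non-singular symmetric form, such that $E\oplus E'$ is free.
\end{lem}

\begin{proof}
The kernel $SK_0(B)$ of the rank and the determinant on $K_0(B)$ is generated by the classes of closed points. Each such class comes from a point on the normalization $\Gamma$ of an integral curve in $S$. The group $\Pic\Gamma$ is divisible, being a quotient of a Jacobian. So $SK_0(B)$ is divisible. By Serre's splitting theorem, every element of $SK_0(B)$ has the form $[F]-2$, with $F$ of rank $2$ and trivial determinant; in particular $F\simeq F^\vee$. Choose $F$ with $2([F]-2)=\rk E-[E]$. Then $E\oplus F\oplus F^\vee$ is stably free. We take $E'=F\oplus F^\vee\oplus B^r$ for $r$ large, with the hyperbolic form on $F\oplus F^\vee$ and the unit form on $B^r$.
\end{proof}

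\begin{proof}[Proof of Proposition \ref{matrix}]
Let $V$ be as in Lemma \ref{residues}. After adding a hyperbolic plane, there is $w\in V$ with $(w,w)=a/b$. If $b\in\p$, then $\partial_\p(w^\perp)=\la a\ra-\la a\ra=0$. Using Lemma \ref{local}, we choose a $B_\p$-lattice $L_\p\subset V$ for each $\p$ as follows:
\begin{itemize}
\item If $b\notin\p$, then $L_\p$ is self-dual and contains $w$. For almost all $\p$, we take the lattice spanned by a fixed orthogonal basis of $V$ containing $w$.
\item If $b\in\p$, then $L_\p=B_\p bw\perp L'_\p$, with $L'_\p$ self-dual in $w^\perp$. Note that $(bw,bw)=ab$ is a uniformizer and that $(bw,w)=a$.
\end{itemize}
The intersection $E=\bigcap L_\p$ is a reflexive $B$-module with $E_\p=L_\p$ for all $\p$ (\cite[Chapter VII, \S 4.3]{Bourbaki}). It is projective, since $B$ is regular of dimension $2$. Checking at each $\p$, we find that
\begin{equation}\label{properties}
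(E,E)\subset B,\quad (E,w)\subset B,\quad\text{and the determinant of the form has divisor }C.
\end{equation}

These properties persist if we add to $E$ an orthogonal summand with a non-singular form, and enlarge $V$ accordingly. The determinant of the form, divided by $b$, is a non-singular form on the line bundle $\det E$. Adding this line bundle, we may assume that $\det E$ is trivial. By Lemma \ref{free}, we may then assume that $E$ is free. By \eqref{properties}, its Gram matrix $N$ has determinant $\varepsilon b$ for some unit $\varepsilon$. Adding $\la\varepsilon^{-1}\ra$, we get $\det N=b$.

Let $y$ be the column formed by the products of the basis vectors of $E$ with $w$. Its entries lie in $B$, and $y^tN^{-1}y=(w,w)=a/b$. Therefore
$$M=\begin{pmatrix}N&y\\ y^t&0\end{pmatrix}$$
has determinant $-(\det N)\,y^tN^{-1}y=-a$.
\end{proof}


\section{Main result}\label{conclusion}

\begin{thm}\label{main}
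Let $k$ be an algebraically closed field with $\mathrm{char}(k)\neq 2$, and let $R$ be a smooth affine $k$-algebra of dimension $3$. Then all stably free $R$-modules are free.
\end{thm}

\begin{proof}
Let $P$ be stably free. If its rank is $\geq4$, it is free by (A). If its rank is $1$, it is free because $P\simeq\det P$. If its rank is $3$, then $P\oplus R$ is free, so $P\simeq P(u)$ for some unimodular $u\in H^2$. Now $P(u)\simeq(H^2\red u)\oplus R$, which is free by Proposition \ref{transitive}.

If the rank is $2$, then $P\oplus R$ is free by the previous case, so $P\simeq P(a,b,c)$. We may assume by (B) that $B=R/(c)$ is a smooth surface (if $B=0$, there is nothing to prove), and then that $B/(b)$ is zero or a smooth curve. Lift the matrix given by Proposition \ref{matrix} to a symmetric matrix $M$ over $R$. Then $\det M\equiv-a$ and $\det N\equiv b$ modulo $c$, and Proposition \ref{key} gives
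$$P\simeq P(\det M,\det N,c)\simeq H^{n+1}\red(r_1,\ldots,r_n).$$
Reducing by one vector at a time and applying Proposition \ref{transitive} at each step, we see that the right-hand side is isometric to $H^1$. Hence $P$ is free.
\end{proof}

\begin{rem}
The same argument proves the theorem for integral affine threefolds over $k$ with finitely many singular points. Indeed, a general choice in (B) gives a smooth surface $c=0$ missing these points. The only other use of the smoothness of $R$ is the case $m=2$ of Proposition \ref{transitive}, which holds for all reduced affine threefolds over $k$ by \cite[Theorem 4.1]{Syed24}.
\end{rem}

\end{document}
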